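# Ground States of the Lightly Doped 2D Hubbard Antiferromagnet among Arbitrary Spin Textures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We minimize the spin-density-wave energy of the 2D Hubbard antiferromagnet, taken to leading order in the hole concentration, without any ansatz for the spin texture. This energy depends on the coupling $z=4U\chi_{2D}$ and on the anisotropy of the hole pockets. For sufficiently elongated pockets we prove that the absolute minimum is the Néel state for $z\le1-\delta$ and the planar $(\pi,Q)$ spiral for $1+\delta\le z\le2-\delta$, where $\delta$ tends to zero as the elongation grows. For any anisotropy, these states are optimal among all one-dimensional textures. In particular, the noncoplanar state proposed earlier for $1<z<2$ is never the ground state. We also show that $\delta$ cannot vanish. Two-dimensionally modulated states always preempt the Néel–spiral transition at $z=1$, and phase separation always begins below $z=2$.

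## I. INTRODUCTION

The magnetism of weakly doped copper oxide layers is commonly described by the Hubbard model

$$\mathcal H=-\sum_{i,j}t_{ij}a^\dagger_{i\alpha}a_{j\alpha}+U\sum_i n_{i\uparrow}n_{i\downarrow},\tag{1}$$

with hoppings $t$ and $t'<0$ between nearest and next-nearest neighbors. A small concentration $x$ of holes added to the Néel insulator fills pockets at $(\pm\pi/2,\pm\pi/2)$. Shraiman and Siggia [1] showed that these holes gain energy by twisting the staggered magnetization.

Chubukov and Musaelian [2] classified the resulting phases in the spin-density-wave (SDW) approach by the parameter $z=4U\chi_{2D}$, where $\chi_{2D}$ is the Pauli susceptibility of the holes. They obtained Néel order for $z<1$, a noncoplanar deformation of the $(\pi,Q)$ spiral for $1<z<2$, and a negative compressibility for $z>2$.

In this paper we minimize the same energy, at order $x^2$, over all textures. Let $\kappa=(m_\perp/m_\parallel)^{1/2}$, where the hole masses are taken across and along the magnetic zone boundary. We prove the following.

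(i) For every $\delta>0$ there is $\kappa_0>0$ such that, for $\kappa<\kappa_0$, the absolute minimum is the Néel state if $z\le1-\delta$, and the planar $(\pi,Q)$ spiral if $1+\delta\le z\le2-\delta$. Below a universal $z_0>0$ the Néel state is the absolute minimum for every $\kappa$.

(ii) For every $\kappa$ and $z\le2$, no texture modulated in a single direction has an energy below the lower of these two states. For $1<z<2$ the noncoplanar state of Ref. [2] is strictly higher.

(iii) For every $\kappa$, a two-dimensionally modulated state lies below both of them in an open interval around $z=1$. The threshold $z_c$ for phase separation obeys $\sqrt3\le z_c<2$.

Earlier analytical work either tested small fluctuations or compared a few states. Sushkov and Kotov [3] studied the linear stability of the spiral in the $t$–$J$ model. Brügger *et al.* [4] compared textures that give the holes a constant background, and left open both strongly conical spirals and inhomogeneous backgrounds. Milstein and Sushkov [5] found the planar spiral linearly stable for $1<z<2$, and gave the sequence Néel, spiral, phase separation, with boundaries at 1 and 2. Numerical mean-field studies at finite doping have also found stripes, checkerboards and multi-spirals [6,7]. To our knowledge, (i) is the first proof that the spiral is a global minimum. Statement (iii) shows that neither accepted boundary is exact.

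Section II defines the energy. Sections III, IV and V prove (ii), (i) and (iii), respectively, and Sec. VI contains our conclusions. Four technical estimates are derived in the appendices.

## II. THE ENERGY FUNCTIONAL

The holes occupy two valleys $v=1,2$ and carry a sublattice pseudospin $\boldsymbol\sigma$. Let $r_1,r_2$ be coordinates along the lattice diagonals. In units where $2\sqrt{m_\perp m_\parallel}=1$, the dispersions are $h_1=p_1^2/\kappa+\kappa p_2^2$ and $h_2=\kappa p_1^2+p_2^2/\kappa$. For a slowly varying Néel vector $\hat{\bf n}$ with stiffness $\rho_s$, the energy density is [1,4,5]

$$\frac{\rho_s}2(\nabla\hat{\bf n})^2+\sum_v\psi_v^\dagger\Big[h_v\big(p+\tfrac12\boldsymbol\sigma\cdot\hat{\bf n}\times\nabla\hat{\bf n}\big)+\boldsymbol\sigma\cdot W_v\Big]\psi_v,\tag{2}$$

where $W_v=\sqrt2\,t\,\hat{\bf n}\times\partial_v\hat{\bf n}$.

In a frame whose third axis follows $\hat{\bf n}$, each $W_v$ has two components, and the shift of $p$ becomes an Abelian gauge field. At energies of order $x^2$ one has $|\nabla\hat{\bf n}|\sim x$. The gauge field is then locally small compared with $p_F\sim\sqrt x$ and drops out. For one-dimensional textures it can be removed exactly. We are left with

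$$E=\sum_v\Big[{\rm Tr}\,(h_v+\boldsymbol\sigma\cdot W_v)\gamma_v+\frac{\|W_v\|^2}{4\pi z}\Big],\qquad\partial_1W_2=\partial_2W_1,\tag{3}$$

where $z=2t^2\sqrt{m_\perp m_\parallel}/\pi\rho_s$. At large $U$, $\rho_s=t^2/U$ and $z=4U\chi_{2D}$.

In (3), the $\gamma_v$ are density matrices of the holes, with $0\le\gamma_v\le1$ and $\sum_v{\rm Tr}\,\gamma_v=x$. Tr is the trace per unit area, tr is the pseudospin trace, $\langle\cdot\rangle$ is the spatial average, and $\|W\|^2=\langle|W|^2\rangle=\sum_q|W_q|^2$. We allow all configurations with finite kinetic and elastic energies that are periodic in $r_1$ and $r_2$ with a common, arbitrarily large period.

The passage from (1) to (3) is the usual gradient expansion. **Our results are exact statements about (3).** As in Ref. [2], $z$ is treated as a free parameter.

The Néel state has $W_v=0$. The $(\pi,Q)$ spiral has constant $W_1=W_2$ of magnitude $\pi zx$. The lower of their energies is

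$$E_h=\frac{\pi x^2}2\min(1,\,2-z),\tag{4}$$

in agreement with Ref. [2].

Small $\kappa$ at finite $z$ is a natural limit of the SDW theory. Let the SDW gap parameter $\Delta$ be much smaller than $t$, with $|t'|<\Delta/2$. The valence band gives $1/2m_\perp\simeq4t^2/\Delta$ and $1/2m_\parallel=2|t'|$, and the stiffness in Appendix B of Ref. [2] tends to $2t/\pi^2$. Hence $\kappa^2\simeq|t'|\Delta/2t^2\ll1$, while $z\simeq(\pi/4)(\Delta/2|t'|)^{1/2}$.

It is convenient to treat one valley at a time. For valley 1 we use the coordinates $a=\sqrt\kappa\,r_1$ and $b=r_2/\sqrt\kappa$, and for valley 2 we interchange $r_1$ and $r_2$. In both cases $h_v=p^2$. Dilations leave $E/x^2$ unchanged, so we may fix $x=2n_0$, with

$$(\mu,w,n_0)=\begin{cases}(1,\ 0,\ 1/2\pi),&z\le1,\\(1-z/2,\ z/2,\ 1/4\pi),&1<z\le2.\end{cases}\tag{5}$$

Up to a pseudospin rotation, the homogeneous state is the Fermi sea $\Pi$ of $H_0=p^2-\mu-w\sigma_3$, and $p_F=1$. We then have $E-E_h=F_1+F_2$, where in each valley

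$$F={\rm Tr}\,(p^2-\mu+\boldsymbol\sigma\cdot W)\gamma-{\rm Tr}\,H_0\Pi+\frac{\|W\|^2-w^2}{4\pi z}.\tag{6}$$

Below, $c$, $C$ and the constants implied by $\lesssim$ are positive and independent of the configuration, its period and $\kappa$. They are uniform for $z$ in closed subintervals of $(0,1)$ or $(1,2)$.

## III. ONE-DIMENSIONAL TEXTURES

### A. Lower bound

By a *one-dimensional state* we mean a family of periodic density matrices $0\le\gamma(k)\le1$ on the $a$ axis, labeled by the transverse momentum $k$. Local quantities include the integral $\int dk/2\pi$. We denote the pseudospin density matrix by $\varrho=(n+{\bf m}\cdot\boldsymbol\sigma)/2$, and the kinetic energy density $\sum(|\psi'|^2+k^2|\psi|^2)$ by $\tau$.

Laptev and Weidl [8] proved that, for a matrix potential $V\ge0$ on the line, the negative eigenvalues of $-\partial_a^2-V$ satisfy

$$\sum_j|E_j|^{3/2}\le\frac3{16}\int{\rm tr}\,V^2da.$$

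Filling the subband $E_j+k^2$ gives the energy $-2|E_j|^{3/2}/3\pi$. Therefore $\int(\tau-{\rm tr}\,V\varrho)\ge-\int{\rm tr}\,V^2/8\pi$. We cut a periodic state off outside a long interval and take $V=4\pi\varrho$. This gives

$$S\equiv\langle\tau-2\pi\,{\rm tr}\,\varrho^2\rangle\ge0.\tag{7}$$

Completing squares in (6), we find $F=S+\langle\Phi(W,\varrho)\rangle$, where

$$\Phi=\frac{|W+2\pi z{\bf m}|^2}{4\pi z}+\begin{cases}\pi(n-n_0)^2+\pi(1-z){\bf m}^2,&z\le1,\\\pi(2-z)(n-n_0)^2+\pi(z-1)(n^2-{\bf m}^2),&1<z\le2.\end{cases}\tag{8}$$

Since $|{\bf m}|\le n$, every term is nonnegative. For $z\ne1,2$, Appendix A gives the stronger bound

$$F\ge cD_a,\qquad D_a=\big\||W|-w\big\|^2+\sum_q\frac{q_a^2}{1+q_a^2}|W_q|^2.\tag{9}$$

Now let each $W_v$ depend on a single linear coordinate, which may differ between the valleys. Rotate $(a,b)$ so that this coordinate is $a$. Averaging $\gamma_v$ over translations in $b$ preserves the energy and produces a one-dimensional state. Thus $E\ge E_h$. For $z\neq1,2$, equality requires constant $W_v$ with $|W_v|=w$.

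### B. Non-coplanar states

In the states of Ref. [2], $\hat{\bf n}$ rotates with wave number $\bar q$ on a cone of opening angle $\theta$. In Eq. (3), $W_1=W_2$ then has magnitude $t\bar q\sin\theta$ and rotates with wave number $k_0=\bar q\cos\theta$. By (9), every noncoplanar cone lies strictly above the planar spiral for $1<z<2$. This includes the proposed equilibrium state with $\theta\sim\sqrt x$, and completes the proof of (ii).

The discrepancy with Ref. [2] can be located explicitly. In the coordinates $(a,b)$ the lower band is $p^2+k_0^2/4-[W^2+(p\cdot k_0)^2]^{1/2}$. Its average over the Fermi disc, at $|W|=w$, is shifted by $k_0^2(1-1/z)/4$ to order $k_0^2$. In the original units at large $U$ this gives

$$E-E_h\simeq Ux^3\cot^2\theta\,\Big(1-\frac1z\Big).\tag{10}$$

Reference [2] has $1-2/z$ here, which is the result obtained when the angular average of $(p\cdot k_0)^2$ is omitted. The factor $1-1/z$ agrees with the out-of-plane magnon spectrum of Ref. [5].

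## IV. ARBITRARY TEXTURES

The bound (7) is false in two dimensions, as Sec. V shows. At small $\kappa$, however, the constraint in (3) makes the $b$ dependence of each field weak. To obtain an exact minimum from this fact, we need a comparison with one-dimensional states whose error vanishes at the Fermi sea.

### A. Reduction to one dimension

Write $\Gamma=\gamma-\Pi$ and $T={\rm Tr}\,H_0\Gamma\ge0$. Let $d(p)=||p|-1|$ be the distance from the Fermi circle. We consider perturbations $X=V+\{p_a,B\}$, where $V$ and $B$ are Hermitian matrix functions, and set

$$|X|_q^2=|V_q|^2+(1+q^2)|B_q|^2,\qquad\|X\|^2=\sum_q|X|_q^2.$$

For any large number $L$, Appendix B constructs a one-dimensional state $\Pi+\tilde\Gamma$ on every line $b={\rm const}$. After averaging over $b$, it satisfies

$${\rm Tr}\,H_0\tilde\Gamma\le T,\qquad{\rm Tr}\,X\tilde\Gamma=(1-\alpha)\,{\rm Tr}\,X(G\circ\Gamma).\tag{11}$$

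Here $\alpha=O(e^{-L})$, and $G\circ\Gamma$ has matrix elements $G(p,p')\Gamma(p,p')$, where $G$ is a positive semidefinite kernel with $G(p,p)=1$. The remainder obeys

$$|{\rm Tr}\,X(\Gamma-G\circ\Gamma)|^2\lesssim T\sum_{q\ne0}\Big(L^{-1/4}+C_L\frac{q_b^2}{q^2}\Big)|X|_q^2.\tag{12}$$

If $\Gamma$ involves only momenta with $d(p)>d_1>0$, then $q_b^2/q^2$ may be replaced by $q_b^2/(1+q^2)$, with $C_L$ depending also on $d_1$.

Let $\tilde\varrho$ and $\tilde J$ be the density and current matrices of the new state, and let $\varrho_0$ be the density of $\Pi$. Since $-\mu-w\sigma_3\ge-4\pi\varrho_0$ and ${\rm Tr}\,H_0\Pi=-2\pi\,{\rm tr}\,\varrho_0^2$, Eqs. (11) and (A1) give

$$2\pi\|\tilde\varrho-\varrho_0\|^2+\Big\langle\frac{{\rm tr}\,\tilde J^2}{1+\tilde n}\Big\rangle\le T.\tag{13}$$

We have ${\rm Tr}\,X\tilde\Gamma=\langle{\rm tr}\,V(\tilde\varrho-\varrho_0)+2\,{\rm tr}\,B\tilde J\rangle$. If $|B|\lesssim1$, the Schwarz inequality bounds this by $C(T^{1/2}\|X\|+T^{3/4}\|X\|^{1/2})$. Combining this with (12) at a fixed $L$, we obtain for every $\varepsilon>0$

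$$|{\rm Tr}\,X\Gamma|\le\varepsilon T+C_\varepsilon\|X\|^2.\tag{14}$$

The same bound holds with $p_b$ in place of $p_a$.

### B. The Néel state

Let $z<1$ and $X=\boldsymbol\sigma\cdot W$. Equations (11)–(13) give

$$|\langle W\cdot{\bf m}\rangle|\le\sqrt{T/\pi}\,\Big[(1+\varepsilon)\|W\|+C_\varepsilon\Big(\sum_{q\ne0}\frac{q_b^2}{q^2}|W_q|^2\Big)^{1/2}\Big],$$

with $C_\varepsilon$ independent of $z$. In valley 1, $q_b/q_a=\kappa q_2/q_1$, and the constraint reads $q_2W_{1q}=q_1W_{2q}$. The last sum is therefore at most $\min(\|W_1\|^2,\kappa^2\|W_2\|^2)$. Valley 2 is analogous. Minimizing (6) over $T$ in each valley, we find

$$E-E_h\ge\frac1{4\pi}\Big\{\frac1z-\big[1+\varepsilon+C_\varepsilon\min(1,\kappa)\big]^2\Big\}\sum_v\|W_v\|^2.\tag{15}$$

Choosing first $\varepsilon$ and then $\kappa$ small proves the Néel part of (i). Fixing $\varepsilon$ gives the universal $z_0$. The existence of $z_0$ is in essence the positive-density Lieb–Thirring inequality of Frank, Lewin, Lieb and Seiringer [9]. The new point in (15) is that the threshold tends to 1.

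### C. The spiral state

Let $1<z<2$. The direction of $W$ can now wander at little cost and may contain vortices, so $\gamma$ need not be close to any fixed Fermi sea. Define

$$D=\big\||W|-w\big\|^2+\sum_q\frac{q^2}{1+q^2}|W_q|^2,\qquad Y=\sum_q\frac{q_b^2}{1+q^2}|W_q|^2,$$

so that $D_a\le D\le D_a+Y$. We will show that every configuration of one valley satisfies

$$F\ge cD-CY.\tag{16}$$

Let us first see why this suffices. Put $y_v=q_v/\sqrt\kappa$. For $q\neq0$ the constraint gives $W_{vq}=y_v\phi_q$ with a common $\phi_q$. Hence

$$Y_1\le\kappa^2\sum_q\frac{y_1^2y_2^2}{1+y_1^2}|\phi_q|^2\le\kappa^2\sum_q\max_v\frac{y_v^4}{1+y_v^2}|\phi_q|^2\le\kappa^2(D_1+D_2).$$

The same holds for $Y_2$, and so

$$E-E_h\ge(c-2C\kappa^2)(D_1+D_2).\tag{17}$$

At small $\kappa$ the spiral is thus an absolute minimum, and every minimizer has constant $W_v$ of length $w$. The angle between $W_1$ and $W_2$ does not enter (3). Angles $0$ and $\pi$ give the $(\pi,Q)$ and $(Q,\pi)$ spirals. Other angles describe locally textures that bend on the scale $1/x$, which are degenerate with the spiral at order $x^2$ [1].

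We now prove (16) in three steps.

*Rotation to a local frame.* Appendix C constructs a smooth unitary $u(a,b)$ which approximately turns $\boldsymbol\sigma\cdot W$ into $-w\sigma_3$. Set $A_i=iu\partial_iu^\dagger$ and $V^0=u\,\boldsymbol\sigma\cdot W\,u^\dagger+w\sigma_3$. The rotated Hamiltonian is $H_0+X_a+X_b$, with

$$X_a=V^0+A_a^2-\{p_a,A_a\},\qquad X_b=A_b^2-\{p_b,A_b\}.$$

The construction ensures that $|A_i|\lesssim1$ and

$$\|V^0\|^2+\|X_a\|^2\lesssim D,\qquad\|X_b\|^2+\sum_q\frac{q_b^2}{1+q^2}|X_a|_q^2\lesssim Y.\tag{18}$$

From now on $\Gamma$ and $T$ refer to the rotated state. Dropping ${\rm Tr}\,X_b\Pi\ge0$, we have

$$F\ge{\rm Tr}\,(H_0+X_a+X_b)\Gamma+F_\Pi .$$

Here $F_\Pi\ge0$ is the $b$ average of (6) for the one-dimensional states $u^\dagger\Pi u$. Equation (14) gives $F\ge T/2-CD$. If $F>D$ there is nothing to prove, so we may assume $T\lesssim D$.

We call a term *negligible* if it is bounded by $\varepsilon D+C_\varepsilon Y$, where $\varepsilon$ can be made arbitrarily small by the choice of auxiliary parameters. The sign $\succeq$ denotes an inequality up to such terms. By (14) and (18), ${\rm Tr}\,X_b\Gamma$ is negligible.

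*Separation of the Fermi surface.* Equation (18) controls $q_b^2/(1+q^2)$ but not $q_b^2/q^2$. States very close to the Fermi circle must therefore be treated separately. Let $\Gamma_{\rm out}$ be the restriction of $\Gamma$ to $d(p)>\Lambda d_0$. Appendix D shows that a large $\Lambda$ and a small $d_0\ll1/\Lambda$ can be chosen so that

$$F\succeq{\rm Tr}\,(H_0+X_a)\Gamma_{\rm out}+F_\Pi+\big\langle2\pi\rho^2+V^0_{\uparrow\uparrow}\rho+4\pi j^2-2(A_a)_{\uparrow\uparrow}j\big\rangle.\tag{19}$$

The real functions $\rho$ and $j$ are the density and current of the shell $d(p)<d_0$. They contain only wave vectors $|q|\le\Lambda d_0$, and obey $|\rho|,|j|\lesssim d_0$ and $\|\rho\|^2+\|j\|^2\lesssim T$. We have dropped $\langle\rho(A_a^2)_{\uparrow\uparrow}\rangle=O(d_0D)$.

Apply the reduction of Sec. IV A to $\Gamma_{\rm out}$, with $d_1=\Lambda d_0$. By (11), (12) and (18), replacing $\Gamma_{\rm out}$ by $\tilde\Gamma$ preserves (19).

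The outer states are almost orthogonal to the shell:

$$|\langle\rho\,(\tilde\varrho-\varrho_0)_{\sigma\sigma}\rangle|+|\langle j\,{\rm tr}\,\tilde J\rangle|\lesssim T/\Lambda.\tag{20}$$

Indeed, $\rho$ and $j$ cannot connect outer momenta on opposite sides of the circle. Only blocks of $G\circ\Gamma_{\rm out}$ with fixed side and pseudospin contribute, and each of them is an operator of definite sign. The left side of (20) is therefore at most $Cd_0\sum_\sigma\int d^2p\,(1+p^2)|\Gamma_{{\rm out},\sigma\sigma}(p,p)|$. On these momenta $|H_0|\gtrsim\Lambda d_0(1+p^2)$, which gives (20).

*Use of the one-dimensional bound.* Multiply the wave functions of $\Pi+\tilde\Gamma$ by $e^{i\vartheta}$, where $\partial_a\vartheta=4\pi j$. Their density is unchanged, and their energy changes by

$$\big\langle8\pi j\,{\rm tr}(\tilde J-A_a\tilde\varrho)+16\pi^2j^2\tilde n\big\rangle.$$

By (13), (20) and $|j|\lesssim d_0$, this equals the $j$ terms in (19) up to a negligible error. Rotating back with $u^\dagger$, we obtain

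$$F\succeq\hat F+\langle2\pi\rho^2+V^0_{\uparrow\uparrow}\rho\rangle,\tag{21}$$

where $\hat F$ is the $b$ average of (6) for one-dimensional states in the field $W(\cdot,b)$.

We use (21) twice. First, (9) and (18) give

$$F\succeq cD_a-C\|\rho\|D^{1/2}.\tag{22}$$

Second, $\hat F\ge\langle\Phi(\tilde\varrho)\rangle$, with $\Phi$ written in the rotated frame. If $P$ is the projector on $\uparrow$, then

$$\Phi(\tilde\varrho)+2\pi\rho^2+V^0_{\uparrow\uparrow}\rho=\Phi(\tilde\varrho+\rho P)-4\pi\rho\,(\tilde\varrho-\varrho_0)_{\uparrow\uparrow}.$$

Since $n^2-{\bf m}^2=4\det\varrho$, Eq. (8) implies

$$\Phi(\tilde\varrho+\rho P)\ge\pi(2-z)(\tilde n-n_0+\rho)^2+4\pi(z-1)\rho\,\tilde\varrho_{\downarrow\downarrow}.$$

All cross terms are negligible by (20), so $F\succeq\pi(2-z)\|\rho\|^2$.

We insert this bound on $\|\rho\|$ into (22) and use $D\le D_a+Y$. The result is $D\le C(F+\varepsilon D+C_\varepsilon Y)$, with $C$ independent of $\varepsilon$. Taking $\varepsilon<1/2C$ proves (16), and with it (i).

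## V. SPIN CRYSTALS

We now let $\kappa$ be arbitrary and return to the coordinates $r_1,r_2$. For a scalar potential $V$ define

$$\Xi_v[V]=\frac{\|V\|^2}{8\pi}-{\rm Tr}\,(h_v-V)_-,$$

where $(y)_-=\max(-y,0)$ and the trace is for one pseudospin component. We need two properties of $\Xi$.

First, $\Xi$ can be negative. This is the known failure of the semiclassical Lieb–Thirring constant in two dimensions [10,11]. For the normalized orbital $\psi\propto(1+a^2+b^2)^{-2}$, direct integration gives

$$\int|\nabla\psi|^2=\frac{14}{15}\,2\pi\int\psi^4.$$

Cut $\psi$ off at a large radius, keeping the ratio below one. Place disjoint copies in valley 1 at $(r_1,r_2)=\ell(i,\,k+i/N)$, with $i,k$ integers. Their density $n$ and mean kinetic energy $T_0$ satisfy $2\pi\|n\|^2-T_0=g_0>0$, where $g_0$ does not depend on $N$. The variational principle gives

$$\Xi_1[V]\le\|V-4\pi n\|^2/8\pi-g_0.$$

As $N\to\infty$, the average of $n$ over $r_1$ tends uniformly to a constant. We can therefore choose a trigonometric polynomial $V$ with $\Xi_1[V]<0$ and with no harmonics at $q_1=0$, $q_2\ne0$. There is then a trigonometric polynomial $\bar V$ with $\partial_1\bar V=\partial_2V$.

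Second, a deep Fermi sea is semiclassical on average. For any trigonometric polynomial $V$,

$$\beta\int_0^\infty d\lambda\,e^{-\beta\lambda}\,\Xi_v[\lambda+V]=O(\beta),\qquad\beta\to0.\tag{23}$$

To see this, use the heat kernel expansion

$$\beta^2\int_{-\infty}^\infty d\lambda\,e^{-\beta\lambda}{\rm Tr}\,(h_v-V-\lambda)_-={\rm Tr}\,e^{-\beta(h_v-V)}=\frac{1+\beta\langle V\rangle+\beta^2\langle V^2\rangle/2+O(\beta^3)}{4\pi\beta}.$$

Negative $\lambda$ contribute $O(\beta^2)$. The three explicit terms equal $\beta^2\int_0^\infty d\lambda\,e^{-\beta\lambda}\|\lambda+V\|^2/8\pi$, which proves (23).

Consider $z=1$. Take the coplanar texture $W_1=(\mu-V){\bf e}$, $W_2=-\bar V{\bf e}$, where ${\bf e}$ is a fixed unit vector and $\mu$ is now free. It obeys the constraint in (3). Filling all levels below $\mu$, we obtain

$$E-\mu x+\frac{\mu^2}{2\pi}=\Xi_1[V]+\Xi_1[2\mu-V]+\Xi_2[\mu+\bar V]+\Xi_2[\mu-\bar V].\tag{24}$$

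The first term is negative and independent of $\mu$. By (23), the weighted average of the other three over $\mu$ tends to zero. The sum is therefore negative for some $\mu$, and then

$$E<\mu x-\mu^2/2\pi\le\pi x^2/2=E_h.$$

A dilation brings this state to any desired $x$. Both $E$ and $E_h$ are continuous in $z$, so the inequality persists in an interval around $z=1$. By (ii), the state is below every one-dimensional texture there.

The mechanism is simple. At $z=1$ a smooth change of polarization costs nothing. One pocket can then be almost emptied, and its remaining holes gain energy by localizing. The other three pockets supply the polarization that the constraint requires.

At $z=2$, take $W_1=V{\bf e}$ and $W_2=(\lambda+\bar V){\bf e}$, and fill all negative levels. Then $E\le\Xi_1[V]+\Xi_2[\lambda+\bar V]$, which is negative for some $\lambda$. This persists slightly below $z=2$. Since $E\propto x^2$ under dilations, a negative energy means a negative compressibility. The threshold $z_c$ at which such states appear is therefore below 2.

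For the opposite bound we use the recent inequality of Read and Schulz [12]. For an operator-valued potential $V\ge0$ on the line, it states that $\sum_j|E_j|\le(4/3\sqrt3\pi)\int{\rm tr}\,V^{3/2}$. Applying it in one direction and the Laptev–Weidl inequality in the other, as they do, bounds the two-dimensional kinetic energy from below by $\sqrt3\pi\langle{\rm tr}\,\varrho^2\rangle\ge\sqrt3\pi\|{\bf m}\|^2$. The remaining terms of (3) are at least $-\pi z\|{\bf m}\|^2$ in each valley. Thus $z_c\ge\sqrt3$, and (iii) is proved.

## VI. CONCLUSIONS

We have minimized the leading-order SDW energy of a doped antiferromagnet over arbitrary spin textures. For elongated pockets, the Néel state and the planar $(\pi,Q)$ spiral are exact ground states for all $z<2$ outside narrow intervals near 1 and 2. No stripe, cone, multi-spiral or vortex pattern lies below them there. A repulsive Hartree term with a nonnegative Fourier transform preserves this conclusion, because both states have uniform density.

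The exceptional intervals are never empty. The Néel state ceases to be the ground state while it is still linearly stable, and two-dimensionally modulated states separate it from the spiral. The noncoplanar one-dimensional state does not occur at any anisotropy.

Several questions remain. We have not evaluated $\kappa_0$ or $z_0$, or found the width and optimal pattern of the crystalline region. For nearly isotropic pockets, as estimated for La$_{2-x}$Sr$_x$CuO$_4$ [5], statements (ii) and (iii) apply, but the global optimality of the spiral is open. Finally, Eq. (3) omits residual contact interactions, quantum spin fluctuations and textures on the scale of the lattice, and our proofs do not address them.

## APPENDIX A

Here we prove (9). For $z<1$ it follows from $\Phi\gtrsim|W|^2$. Let $1<z<2$, and put $\hat{\bf m}={\bf m}/|{\bf m}|$ and $n_-=(n-|{\bf m}|)/2$. Equation (8) gives

$$(n-n_0)^2+(|{\bf m}|-n_0)^2+n_-+|W+w\hat{\bf m}|^2\lesssim\Phi.$$

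This controls the first term of $D_a$. It remains to bound the rotation of $\hat{\bf m}$.

Let $K=\sum\psi'\psi^\dagger$, summed over orbitals with their occupation numbers. Then $\varrho'=K+K^\dagger$, and the current matrix is $J=(K-K^\dagger)/2i$. A local pseudospin rotation replaces $\psi'$ by $\psi'-iA\psi$ in $\tau$ and leaves ${\rm tr}\,\varrho^2$ unchanged. Applying (7) to the rotated state gives $S\ge\langle2\,{\rm tr}\,AJ-{\rm tr}\,A^2\varrho\rangle$. With $A=J/(1+n)$ we obtain, for any $z$,

$$S\ge\langle{\rm tr}\,J^2/(1+n)\rangle.\tag{A1}$$

Divide a long period $\ell$ into equal intervals $I$ of length between 2 and 3. Call $I$ *bad* if the integral of $\Phi$ over $I$ and its two neighbors exceeds a number $\delta_0\le1$. There are at most $3\ell F/\delta_0$ bad intervals.

Call any other interval *hot* if $\int_I\tau>C_0$. Choose $0\le\chi\le1$, with $|\chi''|\lesssim1$, that vanishes on hot intervals and equals one outside them and their neighbors. Equation (7) for the state $\chi\gamma\chi$ yields

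$$\ell S\ge\int\big[(1-\chi^2)\tau+\chi\chi''n-2\pi(1-\chi^4){\rm tr}\,\varrho^2\big]\ge(C_0-C)N_{\rm hot}.$$

We fix $C_0=C+1$, independently of $\delta_0$. Since $\int_I|W|^2\lesssim1+\int_I\Phi$, the integral of $|W|^2$ over all bad and hot intervals is $\lesssim\ell F/\delta_0$.

On each remaining interval, $|(\sqrt n)'|^2\le\tau$ and $|\varrho'|\le2\sqrt{n\tau}$ show that $n$ and $\int_I|\varrho'|^2$ are bounded. Since $\int_I(|{\bf m}|-n_0)^2\lesssim\delta_0$, a sufficiently small fixed $\delta_0$ ensures $|{\bf m}|\ge n_0/2$ throughout $I$.

Now take the off-diagonal element of $\varrho'=2K-2iJ$ in the local eigenbasis of $\varrho$. Because $|K_{+-}|\le\sqrt{\tau n_-}$, we have $|\hat{\bf m}'|\lesssim\sqrt{\tau n_-}+|J|$. It follows that

$$\Big(\int_I|\hat{\bf m}'|\Big)^2\lesssim\int_I\Big(\Phi+\frac{{\rm tr}\,J^2}{1+n}\Big).$$

Summing over all intervals gives $\sum_I\int_I|W-W_I|^2\lesssim\ell F$ for suitable constants $W_I$. Averaging over the position of the partition, we obtain $\int_0^1dy\,\|W(\cdot+y)-W\|^2\lesssim F$. In Fourier space this bounds the second term of $D_a$.

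## APPENDIX B

Here we derive (11) and (12). The construction adapts the coherent-state method [13] and the averaging over momentum scales of Ref. [14]. Our wave packets act only in $b$, and their momentum width shrinks near the Fermi circle.

Choose smooth real functions $f$ and $g$ of unit $L^2$ norm, supported in $[1,2]$ and $[-1,1]$ respectively, with $g$ even. Define

$$\varphi_{sk}(p)=\frac1{\sqrt{Ls}}\,f\Big(\frac{\ln[d(p)/s]}L\Big)\,g\Big(\frac{p_b-k}s\Big),\qquad G(p,p')=\int\frac{ds}s\,dk\,\varphi_{sk}(p)\varphi_{sk}(p').$$

Then $G(p,p)=1$, and $e^{-2L}\le s/d(p)\le e^{-L}$ wherever $\varphi\ne0$. Let $(\mathcal M\psi)(p_a)=\int dp_b\,\varphi_{sk}(p)e^{ibp_b}\psi(p)$, and put

$$\tilde\Gamma(b,k)=(1-\alpha)\int\frac{ds}s\,\mathcal M\Gamma\mathcal M^\dagger.$$

We first check the Pauli principle, starting from $-\Pi\le\Gamma\le1-\Pi$. The operators $\mathcal M\Pi\mathcal M^\dagger$ and $\mathcal M(1-\Pi)\mathcal M^\dagger$ are diagonal in $p_a$. Every contributing $p$ lies on the same side of the circle as $(p_a,k)$, and $\ln d$ differs between these points by at most $2e^{-L}$. Consequently $\int(ds/s)\,dp_b\,\varphi^2\le1+Ce^{-L}$. With $\alpha=Ce^{-L}$, we obtain $0\le\Pi+\tilde\Gamma\le1$.

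Integration over $k$ gives the identity in (11). In the kinetic energy, $p_b^2$ is replaced by the mean of $k^2$, which exceeds it by at most $e^{-2L}d^2\lesssim e^{-2L}|H_0|$. The factor $1-\alpha$ absorbs this error, which proves the inequality in (11).

For the remainder we use a standard consequence of $\gamma^2\le\gamma$ [15,9], namely $\Gamma^2\le(1-\Pi)\Gamma(1-\Pi)-\Pi\Gamma\Pi$. Its diagonal elements give

$$\sum_{q,\sigma'}|\Gamma_{\sigma\sigma'}(p,p+q)|^2\le|\Gamma_{\sigma\sigma}(p,p)|.\tag{B1}$$

Put $p'=p+q$, $\epsilon=|p^2-1|$ and $\epsilon'=|p'^2-1|$. Both components of $|H_0|$ are $\gtrsim\epsilon$. For any multiplier $\Omega(p,p')$, the Schwarz inequality and (B1) give

$$|{\rm Tr}\,X(\Omega\circ\Gamma)|^2\lesssim T\sum_q\int d^2p\,\frac{|\Omega|^2\,|X(p',p)|^2}{\epsilon+\epsilon'}.\tag{B2}$$

We need one phase-space integral. If the polar angle of $p$ is restricted to a set of measure $\Theta$, then

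$$\int_{d(p)<y}\frac{d^2p}{\epsilon+\epsilon'}\lesssim\Big(\frac{\Theta y}{|q|}\Big)^{1/4}.\tag{B3}$$

Indeed, $\epsilon+\epsilon'\ge\epsilon^{3/4}|2p\cdot q+q^2|^{1/4}$, and $\int d\theta\,|\cos\theta-\lambda|^{-1/3}$ is bounded uniformly in $\lambda$. By Hölder's inequality, the angular integral of $|2p\cdot q+q^2|^{-1/4}$ is $\lesssim(\Theta/|p||q|)^{1/4}$. Since $\epsilon=d\,(1+|p|)$, the radial integrand is at most $(\Theta/|q|)^{1/4}d^{-3/4}$, and (B3) follows.

Finally, $1-G$ is half the squared distance between $\varphi(p)$ and $\varphi(p')$ as functions of $(s,k)$. Varying $f$ and $g$ separately gives

$$|1-G|\lesssim\min\Big(1,\frac{\lambda_q^2q^2}{d_-^2}\Big),\qquad\lambda_q=\frac1L+e^{2L}\frac{|q_b|}{|q|},$$

where $d_-=\min(d(p),d(p'))$. Also $|X(p',p)|^2\lesssim|X|_q^2+d_-^2|B_q|^2$.

Split (B2), with $\Omega=1-G$, into the region $d_-\le\lambda_q|q|$, labeled $l=0$, and the shells $d_-\simeq2^l\lambda_q|q|$ with $l\ge1$. By (B3), region $l$ contributes at most

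$$C\,2^{-7l/4}\lambda_q^{1/4}(1+\lambda_q^2)\,|X|_q^2.$$

If $\lambda_q\le2/L$, the sum over $l$ is $\lesssim L^{-1/4}|X|_q^2$. Otherwise it is at most $C_L(q_b^2/q^2)|X|_q^2$. This proves (12).

If $d_->d_1$, only terms with $2^l\lambda_q|q|\ge d_1$ survive. Their sum is below $L^{-1/4}|X|^2_q$ once $|q|$ is smaller than a number depending on $L$ and $d_1$. This gives the second form of (12).

## APPENDIX C

Here we construct $u$ and prove (18). Define

$$Z=(Z_0,Z_a,Z_b)=(1,\partial_a,\partial_b)(1-\nabla^2)^{-1}W,$$

so that $W=Z_0-\partial_aZ_a-\partial_bZ_b$. Fourier transformation gives $\|\partial_bZ\|^2=Y$ and $\|\nabla Z\|^2=\|Z-(W,0,0)\|^2\le D$.

Let $\eta\propto\exp(-\sqrt{1+a^2+b^2})$ have unit integral, and put $\nu^2=\eta*|Z|^2$. Let $0\le\zeta(\nu)\le1$ be smooth, equal to one for $\nu\le2w$ and to zero for $\nu\ge3w$. We set

$$\omega=\zeta(\nu)\,\eta*Z_0,\qquad u=\exp\Big[-\frac{i\pi}{4w}\,\boldsymbol\sigma\cdot({\bf e}_3\times\omega)\Big].$$

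The matrix $u$ is smooth and single valued even at vortices of $W$. Where $|\omega|=w$, it turns $\boldsymbol\sigma\cdot\omega$ into $-w\sigma_3$. Hence $|V^0|\lesssim|W-\omega|+||\omega|-w|$.

We have $\|\eta*Z_0-W\|^2\lesssim D$. The cutoff changes $\eta*Z_0$ by at most $2(\nu-w)_+\le2[\eta*(|Z|-w)^2]^{1/2}$. It follows that $\|W-\omega\|^2\lesssim D$, and so $\|V^0\|^2\lesssim D$.

Each derivative of $\eta$ is bounded by a multiple of $\eta$. Therefore $\omega$, $u$ and their derivatives are bounded. Any derivative containing $\partial_i$ vanishes for $\nu>3w$, and elsewhere its square is $\lesssim\eta*|\partial_iZ|^2$. This proves all the bounds involving $A_a$ and $A_b$.

It remains to estimate $\partial_bV^0$ in the norm with Fourier weight $(1+q^2)^{-1}$. If $O$ is the rotation corresponding to $u$, then $\partial_bV^0=\boldsymbol\sigma\cdot[O\partial_bW+(\partial_bO)W]$. Express $W$ through $Z$ and move the divergence outside. The squared norm is then at most a constant times

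$$\|\partial_bZ\|^2+\big\langle(\eta*|\partial_bZ|^2)\,1_{\nu\le3w}|Z|^2\big\rangle.$$

The function $1_{\nu\le3w}|Z|^2$ has a bounded integral over every unit square, so its convolution with $\eta$ is bounded. Both terms are therefore $\lesssim Y$.

## APPENDIX D

Here we derive (19) for a general $X=V+\{p_a,B\}$. Choose large numbers $\Lambda$ and $N$, then $M\gg\ln\Lambda$, and then a small $d_*$. Among the $M$ values $d_0=d_*\Lambda^{-l}$, $1\le l\le M$, there is one for which the momenta $d_0<d(p)<\Lambda d_0$ carry at most $T/M$ of the energy $T$. The list of values is finite, so constants depending on $d_0$ remain independent of the state.

Divide the shell $d(p)<d_0$ into $N$ equal sectors centered at angles $\theta_i$. Let $\Gamma_i$ be the restriction of $\Gamma_{\uparrow\uparrow}$ to sector $i$, with energy $T_i$ and density $\rho_i$. The Pauli principle gives $|\rho_i|\lesssim d_0/N$, and $T\ge{\rm Tr}\,H_0\Gamma_{\rm out}+\sum_iT_i$.

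In ${\rm Tr}\,X\Gamma$ we keep only $\Gamma_{\rm out}$ and the $\Gamma_i$. In the latter we also cut off momentum transfers smoothly between $\Lambda d_0/2$ and $\Lambda d_0$. The omitted matrix elements are bounded by the Schwarz inequality and (B1)–(B3):

| Omitted elements | Estimate used | Squared error, in units of $CT\Vert X\Vert^2$ |
|---|---|---|
| One $\uparrow$ state with $d_0<d<\Lambda d_0$ | energy $\le T/M$, and $\int d^2p/\epsilon\lesssim\ln\Lambda$ | $\ln\Lambda/M$ |
| One $\downarrow$ state with $d<\Lambda d_0$ | $H_0\ge z-1$ | $\Lambda d_0$ |
| One state in the shell, one outer state | $\epsilon'\ge\Lambda d_0$ | $1/\Lambda$ |
| Two different sectors | (B3) with $\Theta\lesssim N\lvert q\rvert$ | $(Nd_0)^{1/4}$ |
| Both in the shell, $\lvert q\rvert>\Lambda d_0/2$ | (B3) | $\Lambda^{-1/4}$ |

All five can be made arbitrarily small.

Within a sector we need the bosonization relation between energy and density [16], in the form of an inequality. Let $p_n,p_t$ be the momenta along and across its axis. The sector lies in a strip $|p_t|\le I/2$, with $I=2\pi(1+d_0)/N$. Put $\xi=p_n-\sqrt{1-p_t^2}$. In the sector, $H_0=2\xi\,[1+O(N^{-2}+d_0)]$.

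Let $\hat v$ be a bounded periodic potential $v$ projected on the strip. Multiplication by $e^{i\lambda r_n}$ shifts $\xi-\hat v$ by $\lambda$, so this operator has a constant density of states. The constant equals that of $\xi$, because $\hat v$ moves each Bloch eigenvalue by a bounded amount. If $\Pi_R$ projects on $|\xi|<R$, every density matrix $\gamma'$ in the strip therefore satisfies

$${\rm Tr}\,[(\xi-\hat v)^2-R^2]\gamma'\ge{\rm Tr}\,(\xi^2-R^2)\Pi_R.$$

For large $R$, an admissible choice is

$$\gamma'=\Pi_R+e^{iRr_n}\Gamma_ie^{-iRr_n}-e^{-iRr_n}\Gamma_ie^{iRr_n}.$$

It gives $4R\,{\rm Tr}\,(\xi-\hat v)\Gamma_i\ge-{\rm Tr}\,\hat v^2\Pi_R\ge-2RI\|v\|^2/(2\pi)^2$. Taking $v=4\pi^2\rho_i/I$, we find

$$T_i\ge2\pi N\,[1-O(N^{-2}+d_0)]\,\|\rho_i\|^2.\tag{D1}$$

Next we replace $p_a$ by $\cos\theta_i$ in the coupling to $B$. In the sector, $|p_a-\cos\theta_i|\le\lambda$ with $\lambda=C(1/N+d_0)$. Setting $\chi_\pm=[1\pm(p_a-\cos\theta_i)/\lambda]/2$, we have

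$$\{p_a-\cos\theta_i,\Gamma_i\}=2\lambda(\chi_+\Gamma_i\chi_+-\chi_-\Gamma_i\chi_-).$$

Both operators $\chi_\pm\Gamma_i\chi_\pm$ are admissible and have energy at most $T_i$. By (D1), the total error is $\lesssim\lambda\|B\|\sum_i(T_i/N)^{1/2}\le\lambda\|B\|T^{1/2}$.

The smooth cutoff does not increase $\|\rho_i\|$, and it increases $\max|\rho_i|$ at most by a fixed factor. With the filtered densities, put $\rho=\sum_i\rho_i$ and $j=\sum_i\rho_i\cos\theta_i$. Bessel's inequality gives $N\sum_i\rho_i^2\ge\rho^2+2j^2$. Collecting terms, we obtain for any prescribed $\varepsilon>0$

$${\rm Tr}\,(H_0+X)\Gamma\ge{\rm Tr}\,(H_0+X)\Gamma_{\rm out}+\langle2\pi\rho^2+4\pi j^2+V_{\uparrow\uparrow}\rho+2B_{\uparrow\uparrow}j\rangle-\varepsilon(T+\|X\|^2).$$

For $X=X_a$ this gives (19).
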